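\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\eps}{\epsilon}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Jb}{\mathbb{J}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\nn}[1]{\|#1\|_{(n)}}

\title{A weakly singular integral system for Maxwell's equations in dielectric
and plasmonic media: sharp continuous and discrete analysis}
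\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a system of surface integral equations, of the form identity plus a
weakly singular operator, for the field traces in Maxwell's transmission problem.
It is well-posed at every positive frequency for every passive material whose
relative permittivity and permeability differ from $0$ and $-1$, including
lossless plasmonic and negative-index materials. Its inverse stays bounded as the
frequency tends to zero unless one of these constants is a static plasmon
eigenvalue. At $-1$ and at those eigenvalues the corresponding bound fails for the
scattering problem itself. This settles the plasmonic case left open by Ganesh,
Hawkins and Volkov. A self-adjoint variant has no spurious eigenfrequencies even
when passivity is dropped and the frequency is complex. For the fully discrete
spectral method of degree $n$ we improve their error bound from
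$n^{5/2-r-\alpha}$ to $n^{1/2-r-\alpha}$, show that this rate is sharp, and prove
exponential convergence on analytic surfaces.
\end{abstract}

\section{Introduction}\label{sec:int}

Surface integral equations (SIEs) are widely used to simulate the scattering of
light by homogeneous particles. For metals and metamaterials the permittivity can
lie on or near the negative real axis. An SIE that is reliable for dielectrics may
then become singular although the scattering problem is well-posed.

Let $D=D^-\subset\mathbb R^3$ be a bounded open set with $C^{1,1}$ boundary
$\Gamma$, outward normal $\n$ and connected exterior $D^+$. The genus and the
number of components of $D$ are arbitrary. We scale the fields and the frequency
so that the exterior constants are $\eps^+=\mu^+=1$, and write $\eps^-=\eps$,
$\mu^-=\mu$. The time-harmonic Maxwell equations are
\begin{equation}\label{eq:max}
\curl E=i\omega\mu^\pm H,\qquad \curl H=-i\omega\eps^\pm E\qquad\text{in }D^\pm .
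\end{equation}
An incident field $(E_\inc,H_\inc)$ is a solution of the exterior equations in a
neighbourhood of $\overline D$. The \emph{transmission problem} asks for an
outgoing solution $(E^s,H^s)$ in $D^+$, and a solution in $D$ with the same
tangential traces as $(E^s+E_\inc,H^s+H_\inc)$. We call
\[
\Phi=(e,h)=(E^s+E_\inc,\,H^s+H_\inc)|_\Gamma
\]
the \emph{trace} of the solution. A \emph{medium} is a point of
\[
\mathcal C=\{(\eps,\mu,\nu)\in\mathbb C^3:\ \nu^2=\eps\mu,\ \ \eps,\mu\notin\{0,-1\}\}.
\]
It is \emph{passive} if $\im\eps\ge0$, $\im\mu\ge0$ and $\nu=\sqrt\eps\sqrt\mu$
with both roots in the closed first quadrant.

Ganesh, Hawkins and Volkov \cite{GHV14,GHV} single out four features of an SIE:
\begin{itemize}
\item[(F1)] its operator is the identity plus a weakly singular integral operator;
\item[(F2)] it has no spurious eigenfrequencies;
\item[(F3)] the inverse operator stays bounded as $\omega\to0$;
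\item[(F4)] its solution is the trace $\Phi$.
\end{itemize}
In \cite{GHV} they obtain all four, without constraints, by passing to normal
equations. They assume that $\mu>0$ and that $\eps\ne0$ lies in the closed first
quadrant. They know of no such SIE for the whole plasmonic regime, and leave open
for which plasmonic parameters the four features can hold. For a fully discrete
method of degree $n$ and data in $C^{r,\alpha}$, with $r>2$ and $1/2<\alpha<1$,
they bound the uniform error by $O(n^{5/2-r-\alpha})$.

Other formulations have some of these features. M\"uller's equations \cite{Mu}
involve only tangential traces, and recovering the charges from them requires
differentiation and division by $\omega$. The Debye source equations \cite{EGO}
and the decoupled field equations \cite{VGF} are stable at low frequency, but
their unknowns are not traces. The former require the inverse of the surface
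Laplacian, and the theory of the latter excludes negative real $\eps$ and $\mu$.
The strongest results that we know for negative $\eps$ are due to Helsing,
Karlsson and Ros\'en \cite{HK,HR,HKR}. The Dirac equation of \cite{HR,HKR} has no
spurious eigenfrequencies for passive non-magnetic materials, also in the static
limit, and it applies to Lipschitz surfaces. These systems have eight scalar
densities and contain Cauchy singular operators, so (F1) fails. It is suggested in
\cite{HR} that eight densities may be needed, and noted in \cite{HKR} that no SIE
was known to be equivalent to the transmission problem for all complex wavenumbers.

Let $\Lambda$ be the set of static plasmon eigenvalues of $D$, defined in
Section~\ref{sec:oper}. It is a countable subset of $(-\infty,0)$ that can
accumulate only at $-1$. Our main result, Theorem~\ref{thm:main}, gives an explicit
system with six scalar unknowns that satisfies (F1), (F2) and (F4) for \emph{every}
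passive medium, and satisfies (F3) exactly when
\[
\eps\notin\Lambda\quad\text{and}\quad\mu\notin\Lambda .
\]
It involves neither normal equations nor products of singular operators. The range
is optimal: if $\eps$ or $\mu$ is in $\Lambda\cup\{-1\}$, no SIE whose right hand
side is controlled by the incident traces has all four features in $L^2$. With
normal equations we also remove passivity, and obtain equivalence for all media in
$\mathcal C$ and all complex $\omega\neq0$ (Theorem~\ref{thm:all}).

The construction builds on known ideas. The tangential equations start from
M\"uller's, whose spurious solutions are classically described by a problem with
the two media exchanged \cite{Mu,HR}. Separate scalar equations for the charges are
discussed in \cite{VGF}. Removing spurious solutions by a smooth dissipative term
goes back to Ursell and Jones \cite{Ur,Jo}, null-field conditions on a second
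surface are used in \cite{WY}, and an incoming fundamental solution is used in
\cite{MNN} to move spurious eigenvalues. The new step is to re-radiate the null
field from a second surface twice, in the time-reversed interior medium and in the
exterior medium, and to subtract the results. The first field gives a sign in the
energy balance. The second leaves that balance unchanged and cancels the terms of
order $1/\omega$.

The numerical scheme comes from \cite{Wi,GS,GH}. For a single operator and an
oversampled inner quadrature, error bounds that lose only half a power of $n$ go
back to Graham and Sloan \cite{GS}; sharp rates for zonal kernels are in \cite{Wu}.
Theorem~\ref{thm:disc} allows products of operators, as in the scheme of
\cite{GHV}, and needs no oversampling. It gives the sharp rate $n^{1/2-r-\alpha}$,
uniformly down to $\omega=0$. We do not treat the eddy current limit
$|\eps|\to\infty$ or the growth of constants as $\omega\to\infty$, and we report no
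computations.

The article is organized as follows.
\begin{itemize}
\item[--] Section~\ref{sec:oper} collects the operators and their properties.
\item[--] Section~\ref{sec:con} gives a constrained system for arbitrary complex
parameters.
\item[--] Section~\ref{sec:free} removes the constraint and proves the main result.
\item[--] Section~\ref{sec:num} analyzes the fully discrete method.
\item[--] Appendix~\ref{app} shows that the values in $\Lambda\cup\{-1\}$ must be
excluded.
\end{itemize}

\section{Surface potentials and their properties}\label{sec:oper}

Let $X$ be the space of tangential $L^2$ fields on $\Gamma$, and let $X_d$ be the
dense subspace of fields with surface divergence $\Div a\in L^2(\Gamma)$. Solutions
of \eqref{eq:max} are understood to have square integrable nontangential maximal
functions at $\Gamma$, and $|_\pm$ denotes the nontangential trace from $D^\pm$.
Green's formulas and the standard facts
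\eqref{eq:jump}--\eqref{eq:div} hold in this class \cite{MMP}, \cite[Ch.~6]{CK}.
We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$; dot products are bilinear.

Fix any smooth closed connected surface $\Sigma\subset D^+$, for example a sphere
around $D$. For $k\in\mathbb C$ let $G_k(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. For a scalar
or vector density on $\Gamma$ or on $\Sigma$, let $S_k$ be its integral against
$G_k$ over that surface. For $\rho\in L^2(\Gamma)$ and $a\in X$,
\begin{equation}\label{eq:jump}
\partial_{\n}S_0\rho|_\pm=(\mp\tfrac12+K')\rho,\qquad
\n\times\curl S_ka|_\pm=(\pm\tfrac12+M_k)a,
\end{equation}
where $K'$ has kernel $\partial_{\n(x)}G_0$ and $M_k$ has kernel
$\nabla_xG_k\,(\n(x)-\n(y))^T-\partial_{\n(x)}G_k\,I$. The traces of $S_k\rho$,
$\n\times\nabla S_k\rho$ and $\n\cdot\curl S_ka$ do not jump. If $V$ and $\curl V$
have traces in the above sense, and $a\in X_d$, then
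\begin{equation}\label{eq:div}
\Div(\n\times V)=-\n\cdot\curl V,\qquad \curl^2S_ka=k^2S_ka+\nabla S_k\Div a .
\end{equation}

For a medium $(\eps,\mu,\nu)$, $\omega\ne0$ and $k=\omega\nu$, the \emph{potentials}
of a pair of densities $(a,b)$ are
\begin{equation}\label{eq:UW}
U=\eps\curl S_ka+\frac i\omega\curl^2S_kb,\qquad
W=\mu\curl S_kb-\frac i\omega\curl^2S_ka .
\end{equation}
Off the surface that carries the densities,
\begin{equation}\label{eq:dual}
\curl U=i\omega\eps W,\qquad \curl W=-i\omega\mu U .
\end{equation}
For real $\omega$, any solution of \eqref{eq:dual} satisfies
\begin{equation}\label{eq:energy}
\re\dv(U\times\overline W)=-\omega\,(\im\eps\,|W|^2+\im\mu\,|U|^2).
\end{equation}
If $a,b\in X_d$, then $\n\times U$ and $\n\times W$ jump by $\eps a$ and $\mu b$
from $D$ to $D^+$. The pair $(U/\eps,W/\mu)$ is the \emph{Stratton--Chu integral}
of $(a,b)$, and solves Maxwell's equations for the medium. If
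$(a,b)=(\n\times E,\n\times H)$ for a solution $(E,H)$ in $D$, the Stratton--Chu
formula says that this integral is $-(E,H)$ in $D$ and zero in $D^+$.

A solution in $D^+$ is called \emph{outgoing} if it equals the Stratton--Chu
integral of its tangential traces. That integral then has zero interior tangential
traces, so it vanishes in $D$. Every Stratton--Chu integral is outgoing in $D^+$,
as one sees by writing its densities as exterior minus interior traces. For the
exterior medium and $\omega>0$ this definition is equivalent to the Silver--M\"uller
condition \cite[Ch.~6]{CK}; for complex $\omega$ it is the usual one for resonant
states. In particular, a solution of the transmission problem is determined by its
trace.

The subscripts $+$, $-$ and $*$ on operators and potentials refer to the media
\[
(1,1,1),\qquad(\eps,\mu,\nu),\qquad(\bar\eps,\bar\mu,-\bar\nu).
\]
For $\bullet\in\{+,-,*\}$ put $N_\bullet=\omega^{-1}\curl^2(S_\bullet-S_0)$. With
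$\varrho=|x-y|$ we have
\[
G_k-G_0=\frac{ik}{4\pi}+k^2\varrho\,c_1(k^2\varrho^2)+k^3\varrho^2c_2(k^2\varrho^2)
\]
for entire functions $c_1,c_2$. Hence $N_\bullet$ and $\curl(S_\bullet-S_0)$ have
kernels of size $O(|\omega|/\varrho)$. They have no jumps, and they extend by zero
to $\omega=0$.

We call an operator on $\Gamma$ \emph{admissible} if its kernel has the form
\begin{equation}\label{eq:adm}
\frac{f(x,y)}{|x-y|^3}+g(x,y),\qquad |f(x,y)|\le C|x-y|^2,
\end{equation}
with $f,g$ continuous, and of class $C^\infty$ when $\Gamma$ is. The expansion above
and the bounds $|\n(x)\cdot(x-y)|\le C\varrho^2$, $|\n(x)-\n(y)|\le C\varrho$ show that
$K'$, $M_k$, $N_\bullet$ and $\curl(S_\bullet-S_0)$ are admissible. Adjoints of
admissible operators are admissible.

Admissible operators are weakly singular, hence compact on $L^2$ and on $C$. On a
$C^\infty$ surface, Taylor expansion of \eqref{eq:adm} shows that they are
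pseudodifferential operators of order $-1$ \cite[Ch.~7]{HW}, so they gain one
derivative in the Sobolev and H\"older--Zygmund scales \cite[Ch.~13]{Ta}. Throughout,
$Y$ denotes $L^2(\Gamma)^6$ or $C(\Gamma)^6$ or, if $\Gamma$ is $C^\infty$, any of
$C^{r,\alpha}(\Gamma)^6$ and $H^s(\Gamma)^6$, $s\ge0$. By the Fredholm alternative,
the identity plus a sum of products of admissible operators is invertible on each
$Y$ if it is injective on $L^2$. For the operators used below, $f/\varrho^2$ and $g$
depend continuously on $(\omega,\eps,\mu,\nu)\in\mathbb C\times\mathcal C$ in the
uniform norm, and so do $f,g$ in $C^\infty$ when $\Gamma$ is smooth. The operators
are therefore norm continuous in these parameters on each $Y$.

\begin{lemma}\label{lem:uc}
\emph{(a)} A solution of \eqref{eq:dual} in $D^+$, with $\omega\ne0$, that vanishes
on $\Sigma$ vanishes in $D^+$.
\emph{(b)} If $\rho\in L^2(\Gamma)$ and $\nabla S_0\rho=0$ on $\Sigma$, then $\rho=0$.
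\end{lemma}
\begin{proof}
Multiply the solution by the indicator function of the region enclosed by $\Sigma$.
No surface terms arise, so the product solves \eqref{eq:dual} in $D^+$. It is thus
analytic, and it vanishes near infinity, so it is zero. The solution therefore
vanishes on an open subset of $D^+$, and hence on $D^+$. The same argument applies
to the curl-free and divergence-free field $\nabla S_0\rho$. It gives $S_0\rho=0$ in
$D^+$, hence on $\Gamma$ and in $D$, and $\rho=0$ by \eqref{eq:jump}.
\end{proof}

We need two more scalar operators. The function
$Z\rho=-\dv S_0(\nabla S_0\rho|_\Sigma)$ is harmonic near $\overline D$. Since
$\nabla_xG_0=-\nabla_yG_0$, Fubini's theorem gives
\begin{equation}\label{eq:Z}
\int_\Gamma\rho\,\overline{Z\rho}\,ds=\|\nabla S_0\rho\|_\Sigma^2 .
\end{equation}
Finally, let
\begin{equation}\label{eq:L}
L_\eps\rho=\eps\,\partial_{\n}S_0\rho|_--\partial_{\n}S_0\rho|_+
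=\rho+(\eps-1)\,\partial_{\n}S_0\rho|_-
=\tfrac{\eps+1}2\rho+(\eps-1)K'\rho ,
\end{equation}
and let $\Lambda$ be the set of $\eps\ne-1$ for which $L_\eps$ is not injective on
$L^2(\Gamma)$. If $L_\eps\rho=0$ and $u=S_0\rho$, then
$\eps\|\nabla u\|_D^2+\|\nabla u\|_{D^+}^2=0$, so $\Lambda\subset(-\infty,0)$ by
Lemma~\ref{lem:uc}(b). As $K'$ is compact, $\Lambda$ can accumulate only at $-1$.
For a ball, $\Lambda=\{-(l+1)/l:l\ge1\}$.

\section{A constrained SIE system for arbitrary complex parameters}\label{sec:con}

We identify $\Phi=(e,h)$ with $a=\n\times e$, $b=\n\times h$, $\sigma=\n\cdot e$,
$\tau=\n\cdot h$, and write $(U_\pm,W_\pm)$ for the potentials of $(a,b)$. Consider
\begin{align}
\tfrac{\eps+1}2a+(\eps M_--M_+)a+i\,\n\times(N_--N_+)b&=\n\times E_\inc,\label{eq:1}\\
\tfrac{\mu+1}2b+(\mu M_--M_+)b-i\,\n\times(N_--N_+)a&=\n\times H_\inc,\label{eq:2}\\
L_\eps\sigma+\eps\,\n\cdot\curl(S_--S_+)a+i\,\n\cdot(N_--\eps N_+)b&=\eps\,\n\cdot E_\inc,\label{eq:3}\\
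L_\mu\tau+\mu\,\n\cdot\curl(S_--S_+)b-i\,\n\cdot(N_--\mu N_+)a&=\mu\,\n\cdot H_\inc.\label{eq:4}
\end{align}
The first two are M\"uller's equations. For $\omega\ne0$ and $a,b\in X_d$ they say that
\begin{equation}\label{eq:mul}
\n\times U_-|_+=\n\times(U_+|_-+E_\inc),\qquad
\n\times W_-|_+=\n\times(W_+|_-+H_\inc).
\end{equation}
Divide \eqref{eq:1}, \eqref{eq:3} by $(\eps+1)/2$ and \eqref{eq:2}, \eqref{eq:4} by
$(\mu+1)/2$. The system becomes $(\Ib+\Mb)\Phi=F$ with $\Mb$ admissible. The
constraint operator is $\Jb\Phi=(j_1,j_2,j_3,j_4)\in L^2(\Sigma)^{12}$, where on
$\Sigma$
\begin{equation}\label{eq:J}
\begin{aligned}
j_1&=i\eps\curl^2S_-a-\omega\eps\mu\curl S_-b,&\qquad
j_3&=i\omega\nabla S_0\sigma-\curl^2S_0b,\\
j_2&=i\mu\curl^2S_-b+\omega\eps\mu\curl S_-a,&
j_4&=i\omega\nabla S_0\tau+\curl^2S_0a .
\end{aligned}
\end{equation}
Both $\Mb$ and $\Jb$ are defined at $\omega=0$. They differ from the operators with
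these names in \cite{GHV}. For $\omega\neq0$ and $a,b\in X_d$,
\begin{equation}\label{eq:J2}
j_1=-\omega\eps W_-,\quad j_2=\omega\mu U_-,\quad
j_3=\nabla S_0(i\omega\sigma-\Div b),\quad j_4=\nabla S_0(i\omega\tau+\Div a).
\end{equation}

\begin{theorem}\label{thm:con}
Let $(\eps,\mu,\nu)\in\mathcal C$.
\begin{itemize}
\item[(a)] For $\omega\in\mathbb C\setminus\{0\}$, a function $\Phi\in L^2(\Gamma)^6$
is the trace of a solution of the transmission problem if and only if
$(\Ib+\Mb)\Phi=F$ and $\Jb\Phi=0$. Moreover, if $a,b\in X$ satisfy
\eqref{eq:1}--\eqref{eq:2} and $j_1=j_2=0$, then $(a,b)$ is the tangential part of
such a trace.
\item[(b)] For $\omega=0$, $\ker(\Ib+\Mb)\cap\ker\Jb=\{0\}$ if and only if
$\eps,\mu\notin\Lambda$.
\end{itemize}
\end{theorem}

The proof uses a regularity lemma.

\begin{lemma}\label{lem:reg}
Let $\omega\in\mathbb C$. If $a,b\in X$ solve \eqref{eq:1}--\eqref{eq:2} with
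$E_\inc,H_\inc$ replaced by any fields that are smooth near $\overline D$, then
$a,b\in X_d$.
\end{lemma}
\begin{proof}
Write \eqref{eq:1} as $Pa=\n\times V$ with $P=\frac{\eps+1}2+(\eps-1)M_0$. Here $V$ is
a combination of a smooth field, $\curl(S_\pm-S_0)a$ and $N_\pm b$. The curls of the
last two are $\omega N_\pm a$ and $\omega\eps^\pm\mu^\pm\curl S_\pm b$, which have
$L^2$ traces. So $Pa\in X_d$ by \eqref{eq:div}. By \eqref{eq:jump} and
\eqref{eq:div}, $\Div M_0=-K'\Div$ on $X_d$. Hence $M_0$ is compact on $X_d$ as well
as on $X$, and $P$ has index zero on both. Passing from $X$ to the dense subspace
$X_d$ cannot enlarge the kernel or shrink the cokernel, so both are unchanged.
Therefore $Pa\in X_d$ implies $a\in X_d$. The proof for $b$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
(a) Let $\Phi$ be a trace. By \eqref{eq:div}, $\Div b=i\omega\sigma$ and
$\Div a=-i\omega\tau$. By the Stratton--Chu formulas, $(U_-,W_-)=0$ in $D^+$ and
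$(U_+,W_+)=-(E_\inc,H_\inc)$ in $D$. This gives \eqref{eq:mul} and $\Jb\Phi=0$. Also
\[
U_\pm=\eps^\pm\curl S_\pm a+iN_\pm b-\nabla S_0\sigma,\qquad
W_\pm=\mu^\pm\curl S_\pm b-iN_\pm a-\nabla S_0\tau .
\]
Thus the identities $\n\cdot(U_-|_+-\eps U_+|_-)=\eps\,\n\cdot E_\inc$ and
$\n\cdot(W_-|_+-\mu W_+|_-)=\mu\,\n\cdot H_\inc$ are \eqref{eq:3} and \eqref{eq:4}.

Conversely, suppose that \eqref{eq:1}--\eqref{eq:2} hold and $j_1=j_2=0$. Then
$a,b\in X_d$, and $(U_-,W_-)=0$ in $D^+$ by Lemma~\ref{lem:uc}(a). By the jump
relations, $-(U_-/\eps,W_-/\mu)$ has interior tangential traces $(a,b)$. By
\eqref{eq:mul}, $(U_++E_\inc,W_++H_\inc)$ has zero interior tangential traces, so
its exterior ones are $(a,b)$. These two fields solve the transmission problem. If
also $j_3=j_4=0$, then Lemma~\ref{lem:uc}(b) gives $i\omega\sigma=\Div b$ and
$i\omega\tau=-\Div a$, so $\sigma,\tau$ are the normal components of the trace.

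(b) Let $(\Ib+\Mb)\Phi=0$ and $\Jb\Phi=0$ at $\omega=0$. Then $a,b\in X_d$, and
$\Div a=\Div b=0$ by \eqref{eq:div} and Lemma~\ref{lem:uc}(b). The field
$V=\curl S_0a$ is therefore curl-free and divergence-free off $\Gamma$. Its normal
trace does not jump, and \eqref{eq:1} reads $\eps\,\n\times V|_+=\n\times V|_-$. Put
$E=V$ in $D$ and $E=\eps V$ in $D^+$. As distributions on $\mathbb R^3$, $\curl E=0$
and $\dv E=-\psi\,\delta_\Gamma$, where $\psi=(1-\eps)\,\n\cdot V$. Since $E$ decays,
Liouville's theorem gives $E=\nabla S_0\psi$. Hence
$L_\eps\psi=\eps\,\n\cdot V-\eps\,\n\cdot V=0$.

If $\eps,\mu\notin\Lambda$, it follows that $\psi=0$, $V=0$ and $a=0$. Likewise $b=0$,
and \eqref{eq:3}--\eqref{eq:4} give $\sigma=\tau=0$. If $\eps\in\Lambda$, take
$a=b=0$, $\tau=0$ and $0\ne\sigma\in\ker L_\eps$ to get an element of both kernels.
The case $\mu\in\Lambda$ is the same.
\end{proof}

The fields are recovered from $\Phi$ without division by $\omega$. For example,
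$E^s=\curl S_+a+i\omega S_+b-\nabla S_+\sigma$.

\section{Unconstrained SIE systems: well-posedness and the static limit}\label{sec:free}

Define $\Gb:L^2(\Sigma)^{12}\to L^2(\Gamma)^6$ by the four rows
\begin{equation}\label{eq:G}
\Gb j=\begin{pmatrix}
\frac2{\eps+1}\,\n\times\big[\curl(\bar\eps S_*-S_+)j_1+i(N_*-N_+)j_2\big]\\[3pt]
\frac2{\mu+1}\,\n\times\big[\curl(\bar\mu S_*-S_+)j_2-i(N_*-N_+)j_1\big]\\[3pt]
\frac{2(\eps-1)}{\eps+1}\,\partial_{\n}\dv S_0j_3\\[3pt]
\frac{2(\mu-1)}{\mu+1}\,\partial_{\n}\dv S_0j_4
\end{pmatrix},
\end{equation}
ordered as in \eqref{eq:1}--\eqref{eq:4}. Since $\Sigma$ and $\Gamma$ are disjoint,
$\Gb\Jb$ and $\Jb^*\Jb$ are admissible with $f=0$. We now state the main result.

\begin{theorem}\label{thm:main}
Let the medium be passive, let $\eta>0$ be arbitrary, and put
\[
\Ab=\Ib+\Mb+\eta\,\Gb\Jb .
\]
\begin{itemize}
\item[(a)] For every $\omega>0$, $\Ab$ is invertible on $Y$. The transmission
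problem has a unique solution, and its trace is $\Ab^{-1}F$.
\item[(b)] For $\omega=0$, $\Ab$ is invertible on $Y$ if $\eps,\mu\notin\Lambda$.
Otherwise it has a nonzero kernel in $L^2$.
\item[(c)] $\|\Ab^{-1}\|_{Y\to Y}$ is bounded on every compact set of parameters
$(\omega,\eps,\mu)$ at which (a) or (b) gives invertibility. In particular, if
$\eps,\mu\notin\Lambda$, it is bounded for $0\le\omega\le\omega_0$, for each
$\omega_0$.
\end{itemize}
\end{theorem}

The proof rests on three lemmas, which show that the equation $\Ab\Phi=F$ forces
$\Jb\Phi=0$. In each the medium is passive and $\Phi\in L^2(\Gamma)^6$; note that
$a,b\in X_d$ by Lemma~\ref{lem:reg}.

\begin{lemma}\label{lem:tan}
Let $\omega>0$ and $\Ab\Phi=F$ for some incident field. Then $j_1=j_2=0$.
\end{lemma}
\begin{proof}
Let $(U'_*,W'_*)$ and $(U'_+,W'_+)$ be the potentials of the densities
$\eta(j_1,j_2)$ on $\Sigma$ in the media $*$ and $+$. The first two rows of
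$\Ab\Phi=F$ say that
\[
(U_-+U'_*,\ W_-+W'_*)|_+\qquad\text{and}\qquad
(U_++U'_++E_\inc,\ W_++W'_++H_\inc)|_-
\]
have the same tangential parts. The flux
$\mathcal F(U,W)=\re\int_\Gamma\n\cdot(U\times\overline W)\,ds$ depends only on
tangential parts. The second pair solves \eqref{eq:dual} in $D$ with constants
$(1,1)$, so its flux is zero by \eqref{eq:energy}. Expanding the flux of the first
pair gives
\begin{equation}\label{eq:bal}
0=\mathcal F(U_-|_+,W_-|_+)+\mathcal F(U'_*,W'_*)+\mathcal X ,
\end{equation}
where $\mathcal X$ is the sum of the two mixed terms.

The second term is nonnegative by \eqref{eq:energy} in $D$, because
$\im\bar\eps,\im\bar\mu\le0$. By \eqref{eq:energy} in $D^+$, the first term is at
least the flux of $(U_-,W_-)$ through any large sphere. If $\im\nu>0$, that flux tends
to zero with growing radius. If $\nu$ is real, then $\eps,\mu,\nu$ are all positive
or all negative. In that case $U_-=O(|x|^{-1})$ and
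$W_-=(\nu/\eps)\,\hat x\times U_-+O(|x|^{-2})$ with $\hat x=x/|x|$, so that flux is
$(\nu/\eps)\int|\hat x\times U_-|^2ds+o(1)$ with $\nu/\eps>0$. Hence the first term is
nonnegative too.

To compute $\mathcal X$, put $(U'',W'')=(\overline{U'_*},-\overline{W'_*})$. Since
$\overline{G_{-\omega\bar\nu}}=G_{\omega\nu}$, these are the potentials of
$\eta(\bar j_1,-\bar j_2)$ in the medium $-$, and
\[
\mathcal X=-\re\int_\Gamma\big((\n\times U_-|_+)\cdot W''+(\n\times W_-|_+)\cdot U''\big)\,ds .
\]
The same integral with interior traces is zero, because
$\dv(U_-\times W''-U''\times W_-)=0$ in $D$ by \eqref{eq:dual}. We may thus replace
the traces by their jumps $\eps a$ and $\mu b$. For densities $c$ on $\Gamma$ and $d$
on $\Sigma$, and $l=1,2$, Fubini's theorem gives
$\int_\Gamma c\cdot\curl^lS_-d\,ds=\int_\Sigma d\cdot\curl^lS_-c\,ds$. Using this,
\eqref{eq:UW} and \eqref{eq:J2}, we find
\begin{align*}
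\mathcal X&=-\re\int_\Gamma(\eps a\cdot W''+\mu b\cdot U'')\,ds
=-\eta\re\int_\Sigma(\bar j_1\cdot\eps W_--\bar j_2\cdot\mu U_-)\,ds\\
&=\frac\eta\omega\big(\|j_1\|_\Sigma^2+\|j_2\|_\Sigma^2\big).
\end{align*}
All three terms in \eqref{eq:bal} are nonnegative, so $j_1=j_2=0$.
\end{proof}

\begin{lemma}\label{lem:nor}
Let $\omega>0$, $\Ab\Phi=0$ and $a=b=0$. Then $\sigma=\tau=0$.
\end{lemma}
\begin{proof}
Put $u=S_0\sigma$ and $w=\eta\dv S_0j_3=-i\eta\omega Z\sigma$. By \eqref{eq:L}, the
third row reads $(\eps-1)\,\partial_{\n}(u+w)|_-+\sigma=0$. Multiply by
$\overline{u+w}$, integrate, and use \eqref{eq:Z}:
\[
(\eps-1)\|\nabla(u+w)\|_D^2+\int_\Gamma\sigma\bar u\,ds+i\eta\omega\|\nabla u\|_\Sigma^2=0 .
\]
The middle term is real and $\im\eps\ge0$. So $\nabla u=0$ on $\Sigma$, and $\sigma=0$
by Lemma~\ref{lem:uc}(b). The proof for $\tau$ is the same.
\end{proof}

\begin{lemma}\label{lem:stat}
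Let $\omega=0$ and $\Ab\Phi=0$. Then $\Jb\Phi=0$.
\end{lemma}
\begin{proof}
Put $\rho=\Div a$ and $u=S_0\rho$, so that $j_1=i\eps\nabla u|_\Sigma$. Put
$w=\eta\dv S_0j_1=-i\eta\eps Z\rho$. The first row reads
\[
\n\times\big(\eps\curl S_0a|_+-\curl S_0a|_-+\eta(\bar\eps-1)\curl S_0j_1\big)=0 .
\]
Taking the surface divergence and using \eqref{eq:div}, we get
$\partial_{\n}(u+w)|_-=\eps\,\partial_{\n}u|_++\bar\eps\,\partial_{\n}w$. Multiply by
$\overline{u+w}$ and integrate. By Green's formulas,
\[
\|\nabla(u+w)\|_D^2=-\eps\|\nabla u\|_{D^+}^2+\bar\eps\|\nabla w\|_D^2
+\eps\int_\Gamma\bar w\,\partial_{\n}u|_+\,ds
+\overline{\eps\int_\Gamma\bar w\,\partial_{\n}u|_-\,ds}.
\]
By \eqref{eq:jump} and \eqref{eq:Z}, the last two terms have total imaginary part
$-\im(\eps\int_\Gamma\rho\bar w\,ds)=-\eta|\eps|^2\|\nabla u\|_\Sigma^2$. Hence
\[
\im\eps\,\big(\|\nabla u\|_{D^+}^2+\|\nabla w\|_D^2\big)+\eta|\eps|^2\|\nabla u\|_\Sigma^2=0 ,
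\]
and $\Div a=0$ by Lemma~\ref{lem:uc}(b). Likewise $\Div b=0$. Now $\Jb\Phi=0$ follows
from \eqref{eq:J} and \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\Ab\Phi=F$. By Lemma~\ref{lem:tan}, $j_1=j_2=0$, so
\eqref{eq:1}--\eqref{eq:2} hold. By Theorem~\ref{thm:con}(a) there is a solution of
the transmission problem whose trace $\Phi'$ has tangential part $(a,b)$, and
$\Ab\Phi'=F$. Lemma~\ref{lem:nor} gives $\Phi=\Phi'$. Thus the solutions of
$\Ab\Phi=F$ are exactly the traces.

Suppose that the incident field is zero. The interior equations and passivity give
$\re\int_\Gamma\n\cdot(E^s\times\overline{H^s})\,ds\le0$. By Rellich's lemma
\cite[Ch.~6]{CK}, an outgoing field with this property vanishes, so $\Phi=0$. Hence
$\Ab$ is injective on $L^2$, and so invertible on $Y$. This proves (a).

Part (b) follows from Lemma~\ref{lem:stat} and Theorem~\ref{thm:con}(b). Part (c)
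follows because $\Ab$ is norm continuous in the parameters and inversion is
continuous.
\end{proof}

The first two rows of $\Ab$ do not involve $\sigma,\tau$. They form a closed system
for four scalar densities, which is invertible for every $\omega>0$ by the same proof.

If we use the normal equations of \cite{GHV} with the present $\Mb$ and $\Jb$, no sign
condition is needed.

\begin{theorem}\label{thm:all}
Let $(\eps,\mu,\nu)\in\mathcal C$ and $\Bb=\Ib+\Mb+\Mb^*+\Mb^*\Mb+\Jb^*\Jb$.
\begin{itemize}
\item[(a)] For $\omega\in\mathbb C\setminus\{0\}$, the kernel of $\Bb$ in $L^2$ consists
exactly of the traces of solutions with zero incident field. If this kernel is
trivial, then $\Bb$ is invertible on $Y$, the transmission problem is solvable for
every incident field, and the trace is $\Bb^{-1}(\Ib+\Mb^*)F$.
\item[(b)] For $\omega=0$, the kernel is trivial if and only if $\eps,\mu\notin\Lambda$.
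\item[(c)] $\|\Bb^{-1}\|_{Y\to Y}$ is bounded on compact sets of parameters at which
the kernel is trivial.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\langle\Bb\Phi,\Phi\rangle=\|(\Ib+\Mb)\Phi\|^2+\|\Jb\Phi\|^2$, so
$\ker\Bb=\ker(\Ib+\Mb)\cap\ker\Jb$. All claims except solvability now follow from
Theorem~\ref{thm:con} and continuity.

Fix $\omega\neq0$ and the incident field. Let $\mathcal M_1$ be M\"uller's operator
in \eqref{eq:1}--\eqref{eq:2}. Let $\mathcal M_2$ be the same operator, formed as in
\eqref{eq:mul}, for the exterior medium $(\mu,\eps,\nu)$ and the interior medium
$(1,1,1)$. On $X\times X$, each is an invertible diagonal matrix plus a compact
operator, depends holomorphically on the point of $\mathcal C$, and is the identity
at $(1,1,1)$. In the coordinates $(\eps,\nu)$, $\mathcal C$ is the complement of an
algebraic curve in $\mathbb C^2$, so it is connected. By the analytic Fredholm
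theorem, both operators are invertible on a dense subset of $\mathcal C$.

At a point of this subset let $(a,b)$ solve \eqref{eq:1}--\eqref{eq:2}. The pair
$(U_-,W_-)$ is the Stratton--Chu integral of $(\eps a,\mu b)$ for the medium
$(\mu,\eps,\nu)$, so it is outgoing in $D^+$. By \eqref{eq:mul}, its exterior
tangential traces are also those of a solution in $D$ for the medium $(1,1,1)$. By
the Stratton--Chu formulas these traces lie in $\ker\mathcal M_2$, so they vanish.
Then $(U_-,W_-)=0$ in $D^+$ and $j_1=j_2=0$, and Theorem~\ref{thm:con}(a) provides a
solution.

Finally, $\Phi=\Bb^{-1}(\Ib+\Mb^*)F$ is continuous on the open subset of $\mathcal C$
where $\Bb$ is invertible. We have shown that $(\Ib+\Mb)\Phi=F$ and $\Jb\Phi=0$ on a
dense part of that set. These equations therefore hold on all of it, and
Theorem~\ref{thm:con}(a) completes the proof.
\end{proof}

\section{Fully discrete algorithm and sharp convergence rates}\label{sec:num}

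\subsection{Spherical polynomials and quadrature}

Let $q$ be a $C^\infty$ diffeomorphism from the unit sphere $\Sb$ onto $\Gamma$, with
Jacobian $J$. As in \cite{GHV}, we move all operators to $\Sb$ by the unitary map
$w\mapsto J^{1/2}\,w\circ q$. Let $\Pb_n$ be the space of vector spherical polynomials
of degree at most $n$, and let $\|\cdot\|_2$ and $\|\cdot\|_\infty$ be the $L^2$ and
supremum norms on $\Sb$.

Write $y=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, with $(\theta,\phi)$ in
the torus $\mathbb T^2$, and let $e_3$ be the north pole. Let $Q_n$ be the product of
the $(n+1)$-point Gauss rule in $\cos\theta$ and the $(2n+2)$-point rectangle rule in
$\phi$. Let $\mathcal T_d$ consist of the trigonometric polynomials of degree at most
$d$ in each variable that are invariant under
$(\theta,\phi)\mapsto(-\theta,\phi+\pi)$. Componentwise, $\Pb_d\subset\mathcal T_d$.
The $\phi$-average of $v\in\mathcal T_d$ is even in $\theta$, so it is a polynomial of
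degree at most $d$ in $\cos\theta$. Hence $Q_n$ is exact on $\mathcal T_{2n+1}$.
Moreover, since all Legendre coefficients of $(2-2t)^{-1/2}$ equal one,
\begin{equation}\label{eq:beta}
\int_\Sb\frac{v(y)}{|e_3-y|}\,ds=\int_\Sb v\beta_L\,ds\quad(v\in\mathcal T_d,\ L\ge d),
\qquad\beta_L=\sum_{l=0}^LP_l(\cos\theta).
\end{equation}
Here the Legendre polynomials $P_l$ are orthogonal, with $\|P_l\|_2^2=4\pi/(2l+1)$.

Let $\Ln$ be the orthogonal projection onto $\Pb_n$ for the inner product defined by
$Q_n$. For bounded $v$ it satisfies $\|\Ln v\|_2\le\sqrt{4\pi}\|v\|_\infty$ and
$\|\Ln v\|_\infty\le Cn^{1/2}\|v\|_\infty$ \cite{SW}. We work in the norm
\[
\nn v=\|v\|_2+n^{-1/2}\|v\|_\infty ,
\]
in which these bounds give
\begin{equation}\label{eq:hyp}
\nn{\Ln v}\le C\|v\|_\infty,\qquad
\nn{v-\Ln v}\le C\inf_{p\in\Pb_n}\|v-p\|_\infty\le Cn^{-r-\alpha}\|v\|_{C^{r,\alpha}} .
\end{equation}
The last step is Jackson's theorem on the sphere \cite{DX}.

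An admissible operator $T$, moved to $\Sb$, has the form
\begin{equation}\label{eq:rot}
Tu(Re_3)=\int_\Sb\Big(\frac{\kappa_R(y)}{|e_3-y|}+g_R(y)\Big)u(Ry)\,ds(y),\qquad R\in SO(3).
\end{equation}
Up to smooth Jacobian factors,
\[
\kappa_R(y)=\frac{f(q(Re_3),q(Ry))}{4\sin^2(\theta/2)}
\left(\frac{|q(Re_3)-q(Ry)|^2}{4\sin^2(\theta/2)}\right)^{-3/2}.
\]
Both numerators vanish to second order at $\theta=0$, and the second quotient is
positive. So $\kappa_R$ and $g_R$ are smooth functions on $SO(3)\times\mathbb T^2$,
with the invariance that defines $\mathcal T_d$. They are real-analytic if $q,f,g$
are, which we call the \emph{analytic case}. For all the Maxwell operators considered
here, $f$ and $g$ are analytic whenever $q$ is.

For each $x\in\Sb$ fix a rotation $R$ with $Re_3=x$. The rule of \cite{Wi,GS} is
\[
T_{n'}u(x)=Q_{n'}\big[(\beta_{n'}\kappa_R+g_R)\,u\circ R\big].
\]
The next lemma bounds its error by the $L^2$ norm of the density. Its factor
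$(n')^{-1/2}$ is what allows $n'=n$.

\begin{lemma}\label{lem:quad}
For each $t\ge0$ there is $C_t$ such that, for $n'\ge\max(d,1)$ and $p\in\Pb_d$,
\[
\|(T-T_{n'})p\|_\infty\le C_t\,(n')^{-1/2}(1+n'-d)^{-t}\|p\|_2 .
\]
In the analytic case, $(1+n'-d)^{-t}$ can be replaced by $e^{-c(n'-d)}$ for some $c>0$.
\end{lemma}
\begin{proof}
Fix $x$, and write $p$ for $p\circ R$. Expand $\kappa_R=\sum_{m\ge0}\kappa_m$, where
$\kappa_m\in\mathcal T_m$ collects the Fourier modes $(m_1,m_2)$ with
$\max(|m_1|,|m_2|)=m$. Uniformly in $R$, $\|\kappa_m\|_\infty$ decays faster than any
power of $m$, and exponentially in the analytic case. Put
$v=\kappa_mp\in\mathcal T_{m+d}$. As $Q_{n'}$ is positive and exact on $|p|^2$, both
$\|v\|_2$ and $(Q_{n'}|v|^2)^{1/2}$ are at most $\|\kappa_m\|_\infty\|p\|_2$. By
\eqref{eq:beta}, the error due to $\kappa_m$ is
\[
\delta_m=\int_\Sb v\beta_{n'+m}\,ds-Q_{n'}[v\beta_{n'}].
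\]
If $m\le n'-d$, then $v\in\mathcal T_{n'}$ and $\delta_m=0$. If $m\le n'/2$, then
$Q_{n'}$ is exact on $v\beta_{n'-m}\in\mathcal T_{2n'}$, so
\[
\delta_m=\int_\Sb v(\beta_{n'+m}-\beta_{n'-m})\,ds-Q_{n'}[v(\beta_{n'}-\beta_{n'-m})],
\]
and both differences of $\beta$'s have squared $L^2$ norm at most $8\pi m/n'$. If
$m>n'/2$, then $\|\beta_{n'}\|_2^2\le\|\beta_{n'+m}\|_2^2\le Cm\le 2Cm^2/n'$. In both
cases the Cauchy--Schwarz inequality, for the integral and for $Q_{n'}$, gives
\[
|\delta_m|\le Cm\,(n')^{-1/2}\|\kappa_m\|_\infty\|p\|_2 .
\]
Now sum over $m>n'-d$. For the smooth part, expand $g_R=\sum g_m$ in the same way. The
rule is exact on $g_mp$ for $m\le n'$, and the other terms contribute at most
$C\sum_{m>n'}\|g_m\|_\infty\|p\|_2$.
\end{proof}

\subsection{Convergence}

Let $A=I+T$, where $T$ is a finite sum of products of admissible operators. Define
$T^{(n)}$ on $\Pb_n$ by replacing every admissible factor $V$ by $\Ln V_{n'}$, and
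put $A^{(n)}=I+T^{(n)}$. The fully discrete method for $A\Phi=F$ is
\begin{equation}\label{eq:disc}
A^{(n)}\Phi_n=\Ln F,\qquad\Phi_n\in\Pb_n .
\end{equation}
This covers $\Ab$ and $\Bb$. The kernels of \cite{GHV} are also admissible, by the
expansion in Section~\ref{sec:oper}. When they are all split as in \eqref{eq:adm},
\eqref{eq:disc} is the scheme of that paper.

\begin{theorem}\label{thm:disc}
Let $A$ be injective on $L^2$, let $r\ge0$ be an integer, and let $0\le\alpha\le1$ with
$r+\alpha>0$. There are $n_0$ and $c,C>0$ such that \eqref{eq:disc} is uniquely
solvable for all $n'\ge n\ge n_0$, and the following hold.
\begin{itemize}
\item[(a)] For every $F\in C^{r,\alpha}$,
\[
\|\Phi-\Phi_n\|_\infty\le Cn^{1/2-r-\alpha}\|F\|_{C^{r,\alpha}},\qquad
\|\Phi-\Phi_n\|_2\le Cn^{-r-\alpha}\|F\|_{C^{r,\alpha}} .
\]
For $A=\Ab$ or $\Bb$, the constants $n_0,C$ are uniform on the compact parameter sets
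of Theorems~\ref{thm:main}(c) and~\ref{thm:all}(c).
\item[(b)] The uniform rate is sharp:
$\sup\{\|\Phi-\Phi_n\|_\infty:\|F\|_{C^{r,\alpha}}\le1\}\ge cn^{1/2-r-\alpha}$.
\item[(c)] In the analytic case, for each analytic $F$ there are $c_F,C_F>0$ with
$\|\Phi-\Phi_n\|_\infty\le C_Fe^{-c_Fn}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $s=r+\alpha$. We claim that, for $p\in\Pb_n$ and $u\in C^{r,\alpha}$,
\begin{align}
\nn{(T^{(n)}-T)p}&\le Cn^{-1/4}\nn p,\label{eq:S}\\
\|T^{(n)}p\|_\infty&\le C\|p\|_\infty,\label{eq:B}\\
\nn{T^{(n)}p-Tu}&\le C\big(\nn{p-u}+n^{-s}\|u\|_{C^{r,\alpha}}\big).\label{eq:C}
\end{align}
First let $T$ be admissible. It is bounded on $L^2$, on $C$ and on $C^{r,\alpha}$, and
from $C$ to $C^{0,3/4}$. We have $(T^{(n)}-T)p=\Ln(T_{n'}-T)p+(\Ln-I)Tp$. So
\eqref{eq:hyp} and Lemma~\ref{lem:quad} give
\[
\nn{(T^{(n)}-T)p}\le C\big(n^{-1/2}\|p\|_2+n^{-3/4}\|p\|_\infty\big),
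\]
which implies \eqref{eq:S} and \eqref{eq:B}. In particular $T^{(n)}$ is bounded in
$\nn\cdot$, uniformly in $n$. Next choose $p_0\in\Pb_{\lfloor n/2\rfloor}$ with
$\|u-p_0\|_\infty\le Cn^{-s}\|u\|_{C^{r,\alpha}}$, and write
\begin{equation}\label{eq:split}
T^{(n)}p-Tu=T^{(n)}(p-p_0)+\Ln(T_{n'}-T)p_0+\Ln T(p_0-u)+(\Ln-I)Tu .
\end{equation}
Then \eqref{eq:C} follows from \eqref{eq:hyp} and Lemma~\ref{lem:quad} with $t=s$ and
$d=\lfloor n/2\rfloor$.

The three estimates pass to sums. They also pass to products $TV$. For \eqref{eq:S},
use $T^{(n)}V^{(n)}-TV=(T^{(n)}-T)V^{(n)}+T(V^{(n)}-V)$. For \eqref{eq:B} and
\eqref{eq:C}, apply the estimate to each factor in turn. This proves the claim.

(a) The operator $A^{-1}$ is bounded on $L^2$, $C$ and $C^{r,\alpha}$. By \eqref{eq:S},
\[
\nn p\le C\nn{Ap}\le C\nn{A^{(n)}p}+Cn^{-1/4}\nn p .
\]
For $n\ge n_0$ we get $\nn p\le C\nn{A^{(n)}p}$, so \eqref{eq:disc} is uniquely
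solvable. Now
\[
A^{(n)}(\Phi_n-\Ln\Phi)=(\Ln F-F)+(A\Phi-A^{(n)}\Ln\Phi).
\]
By \eqref{eq:hyp} and \eqref{eq:C}, $\nn{\Phi-\Phi_n}\le Cn^{-s}\|F\|_{C^{r,\alpha}}$,
which gives both bounds. The constants involve only norms of $A^{-1}$ and finitely
many derivatives of $q,f,g$, so they are uniform as stated.

(b) The $L^2$ projection $\Pi_n$ onto $\Pb_n$ has uniform norm at least $cn^{1/2}$
\cite{SW}. Take a nearly extremal function and apply a smoothly filtered projection
into $\Pb_{2n}$; these are uniformly bounded and preserve the harmonic components of
degree at most $n$ \cite[Ch.~2]{DX}. This gives $v\in\Pb_{2n}$ with
$\|v\|_\infty\le1$ and $\|\Pi_nv\|_\infty\ge cn^{1/2}$. We use Berman's averaging
argument. The average over $SO(3)$ of the maps $v\mapsto(\Ln(v\circ R))\circ R^{-1}$
is a projection onto $\Pb_n$ that commutes with rotations, so it equals $\Pi_n$.
After rotating $v$ we may thus assume that $\|\Ln v\|_\infty\ge cn^{1/2}$.

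Let $F=n^{-s}v$. Bernstein's inequality gives $\|F\|_{C^{r,\alpha}}\le C$. We have
$\|\Phi\|_\infty\le Cn^{-s}$, whereas \eqref{eq:B} gives
$\|\Phi_n\|_\infty\ge c\|\Ln F\|_\infty\ge cn^{1/2-s}$. This proves (b), after
increasing $n_0$.

(c) For $O\in SO(3)$ let $T_Ov=(T(v\circ O^{-1}))\circ O$. If $T$ is admissible, $T_O$
is given by \eqref{eq:rot} with $\kappa_{OR},g_{OR}$ in place of $\kappa_R,g_R$. These
functions are analytic on a compact manifold, so $O\mapsto T_O$ is analytic in the
operator norm on $C(\Sb)$. The same then holds for sums, products and $A^{-1}$. A
function $u$ is analytic exactly when $O\mapsto u\circ O$ is analytic with values in
$C(\Sb)$. Since $(Tu)\circ O=T_O(u\circ O)$, all these operators preserve
analyticity. In particular $\Phi$ is analytic.

An analytic function on $\Sb$ has uniform distance $O(e^{-cn})$ from $\Pb_n$. So for
analytic $u$, \eqref{eq:split} and Lemma~\ref{lem:quad} give \eqref{eq:C} with last
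term $O(e^{-cn})$. The proof of (a) now yields $\nn{\Phi-\Phi_n}=O(e^{-cn})$, and (c)
follows.
\end{proof}

\begin{remark}
The kernels of $\Gb\Jb$ and $\Jb^*\Jb$ are integrals over $\Sigma$. If $\Sigma$ is a
sphere, the integrands are analytic, and the rule $Q_n$ on $\Sigma$ computes the
kernels with uniform error $O(e^{-cn})$. This changes $A^{(n)}$ by an exponentially
small operator, so Theorem~\ref{thm:disc} is unaffected. For $\Bb$, \eqref{eq:C} shows
that (a) and (c) also persist if the right hand side is computed as
$(\Ib+\Mb^*)^{(n)}\Ln F$.
\end{remark}

\appendix
\section{Necessity of the excluded parameters}\label{app}

Suppose that an SIE for the trace has a bounded inverse on $L^2$, and that its right
hand side is bounded in $L^2$ by the incident traces. Then every incident field has
a solution with
\begin{equation}\label{eq:apriori}
\|\Phi\|_\Gamma\le C\,\|(E_\inc,H_\inc)\|_\Gamma .
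\end{equation}
If both bounds are uniform as $\omega\to0$, so is $C$.

\begin{prop}
Let $\eps\mu\ne0$.
\begin{itemize}
\item[(a)] If $\eps=-1$ or $\mu=-1$, then \eqref{eq:apriori} fails for every $\omega>0$.
\item[(b)] If $\eps\in\Lambda$ or $\mu\in\Lambda$, then any constant in
\eqref{eq:apriori} satisfies $C\ge c/\omega$ for small $\omega>0$, with $c>0$
independent of $\omega$.
\end{itemize}
\end{prop}
\begin{proof}
By the symmetry $(E,H,\eps,\mu)\mapsto(H,-E,\mu,\eps)$ it suffices to treat $\eps$. The
derivation of \eqref{eq:1}--\eqref{eq:4} for a trace used only $\eps\mu\neq0$. For
$z\in D^+$ and a real unit vector $p$ we use the dipole
\[
E_\inc=\curl^2\big(pG_\omega(\cdot,z)\big),\qquad
H_\inc=-i\omega\curl\big(pG_\omega(\cdot,z)\big).
\]

(a) For $\eps=-1$, equations \eqref{eq:1} and \eqref{eq:3} express $E_\inc|_\Gamma$ as a
fixed compact operator applied to $\Phi$. Let $z$ tend to a point $x_0\in\Gamma$. Near
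$z$ we have $|E_\inc(x)|\ge c|x-z|^{-3}$ and $|H_\inc(x)|\le C|x-z|^{-2}$. So
$\|E_\inc\|_\Gamma\to\infty$ and $\|H_\inc\|_\Gamma\le C\|E_\inc\|_\Gamma$. Rescale so
that $\|E_\inc\|_\Gamma=1$. Then $E_\inc\to0$ pointwise on $\Gamma\setminus\{x_0\}$,
so no subsequence converges in $L^2$. But \eqref{eq:apriori} would make $\Phi$
bounded, and compactness would give such a subsequence.

(b) Let $0\ne\psi\in\ker L_\eps$ and $u=S_0\psi$. By Lemma~\ref{lem:uc}(b) we can fix
$z,p$ with $p\cdot\nabla u(z)\ne0$. Green's formulas give
$\int_\Gamma uL_\eps\sigma\,ds=\int_\Gamma(S_0\sigma)L_\eps\psi\,ds=0$. The other
operators in \eqref{eq:3} have norm $O(\omega)$. Hence
\[
\Big|\int_\Gamma u\,\n\cdot E_\inc\,ds\Big|\le C'\omega\|\Phi\|_\Gamma .
\]
As $\omega\to0$, $(E_\inc,H_\inc)\to(\nabla v,0)$ uniformly on $\Gamma$, where
$v=p\cdot\nabla G_0(\cdot,z)$. By \eqref{eq:L}, $\partial_{\n}u|_-=\psi/(1-\eps)$. So
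the integral tends to
\[
\int_\Gamma u\,\partial_{\n}v\,ds=\frac1{1-\eps}\int_\Gamma v\psi\,ds
=-\frac{p\cdot\nabla u(z)}{1-\eps}\ne0 .
\]
Thus $\|\Phi\|_\Gamma\ge c/\omega$, while the incident traces stay bounded.
\end{proof}

\begin{remark}
The system of \cite{GHV} does not attain this range. At $\omega=0$ its constraint
operator vanishes and its operator $\Mb$ agrees with ours. On the unit sphere the
surface gradient $a$ of $x_3$ satisfies $M_0a=a/6$. So
$\frac{\eps+1}2a+(\eps-1)M_0a=0$ for $\eps=-1/2$, and the operator of \cite{GHV} tends
to a singular one as $\omega\to0$. Since $-1/2\notin\Lambda$, the inverses of $\Ab$ and
$\Bb$ stay bounded for $\eps=-1/2$, $\mu=1$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{CK} D. Colton, R. Kress, \emph{Inverse Acoustic and Electromagnetic
Scattering Theory}, 3rd ed., Springer, 2013.
\bibitem{DX} F. Dai, Y. Xu, \emph{Approximation Theory and Harmonic Analysis on
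Spheres and Balls}, Springer, 2013.
\bibitem{EGO} C. L. Epstein, L. Greengard, M. O'Neil, Debye sources and the numerical
solution of the time harmonic Maxwell equations II, \emph{Comm. Pure Appl. Math.} 66
(2013); arXiv:1105.3217.
\bibitem{GH} M. Ganesh, S. C. Hawkins, A spectrally accurate algorithm for
electromagnetic scattering in three dimensions, \emph{Numer. Algorithms} 43 (2006).
\bibitem{GHV14} M. Ganesh, S. C. Hawkins, D. Volkov, An all-frequency weakly-singular
surface integral equation for electromagnetism in dielectric media: reformulation and
well-posedness analysis, \emph{J. Math. Anal. Appl.} 412 (2014).
\bibitem{GHV} M. Ganesh, S. C. Hawkins, D. Volkov, An all-frequency stable integral
system for Maxwell's equations in 3-D penetrable media: continuous and discrete model
analysis, arXiv:2402.17713.
\bibitem{GS} I. G. Graham, I. H. Sloan, Fully discrete spectral boundary integral
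methods for Helmholtz problems on smooth closed surfaces in $\mathbb R^3$,
\emph{Numer. Math.} 92 (2002).
\bibitem{HK} J. Helsing, A. Karlsson, An extended charge-current formulation of the
electromagnetic transmission problem, \emph{SIAM J. Appl. Math.} 80 (2020);
arXiv:1908.11148.
\bibitem{HKR} J. Helsing, A. Karlsson, A. Ros\'en, Comparison of integral equations for
the Maxwell transmission problem with general permittivities, \emph{Adv. Comput. Math.}
47 (2021); arXiv:2007.12260.
\bibitem{HR} J. Helsing, A. Ros\'en, Dirac integral equations for dielectric and
plasmonic scattering, \emph{Integral Equations Operator Theory} 93 (2021);
arXiv:1911.00788.
\bibitem{HW} G. C. Hsiao, W. L. Wendland, \emph{Boundary Integral Equations},
Springer, 2008.
\bibitem{Jo} D. S. Jones, Integral equations for the exterior acoustic problem,
\emph{Quart. J. Mech. Appl. Math.} 27 (1974).
\bibitem{MNN} R. Misawa, K. Niino, N. Nishimura, Boundary integral equations for
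calculating complex eigenvalues of transmission problems, arXiv:1608.00500.
\bibitem{MMP} D. Mitrea, M. Mitrea, J. Pipher, Vector potential theory on nonsmooth
domains in $\mathbb R^3$ and applications to electromagnetic scattering,
\emph{J. Fourier Anal. Appl.} 3 (1997).
\bibitem{Mu} C. M\"uller, \emph{Foundations of the Mathematical Theory of
Electromagnetic Waves}, Springer, 1969.
\bibitem{SW} I. H. Sloan, R. S. Womersley, Constructive polynomial approximation on the
sphere, \emph{J. Approx. Theory} 103 (2000).
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III}, 2nd ed.,
Springer, 2011.
\bibitem{Ur} F. Ursell, On the exterior problems of acoustics, \emph{Proc. Cambridge
Philos. Soc.} 74 (1973).
\bibitem{VGF} F. Vico, L. Greengard, M. Ferrando, Decoupled field integral equations for
electromagnetic scattering from homogeneous penetrable obstacles, \emph{Comm. Partial
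Differential Equations} 43 (2018); arXiv:1704.06741.
\bibitem{Wi} L. Wienert, \emph{Die numerische Approximation von Randintegraloperatoren
f\"ur die Helmholtzgleichung im $\mathbb R^3$}, dissertation, G\"ottingen, 1990.
\bibitem{WY} M. B. Woodworth, A. D. Yaghjian, Derivation, application and conjugate
gradient solution of dual-surface integral equations for three-dimensional,
multi-wavelength perfect conductors, \emph{Prog. Electromagn. Res.} 5 (1991).
\bibitem{Wu} H.-N. Wu, Superconvergence and aliasing saturation in Sloan iteration for
spherical integral equations, arXiv:2608.20098.
\end{thebibliography}

\end{document}
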